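\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bk{\mathbf k}
\newcommand\bt{\mathbf t}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\fe{\mathfrak e}
\newcommand\rd{\,\mathrm d}
\newcommand\re{\mathrm e}
\newcommand\ri{\mathrm i}
\newcommand\VTr{\underline{\mathrm{Tr}}\,}
\newcommand\av[1]{\left\langle #1\right\rangle}
\renewcommand\Re{\operatorname{Re}}
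\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{The sharp Kekulé transition in hexagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all periodic minimizers of the Peierls energy of graphene, for every lattice rigidity $\mu$. There is a single critical value $\mu_c=0.88867\ldots$, which we compute in closed form. Below $\mu_c$ the minimizers are the three translates of one Kekulé configuration. From $\mu_c$ on the pristine lattice is the only minimizer, and the transition is continuous. This proves a conjecture of Gontier, Roussigné and Séré. We also prove that, for any Hubbard interaction and any elastic energy, every positive periodic minimizer has the reflection symmetries predicted by Frank and Lieb.
\end{abstract}

\maketitle

\section{Introduction}

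A half-filled chain of atoms lowers its energy by alternating short and long bonds. The minimizers behind this Peierls instability are well understood. Kennedy and Lieb~\cite{KL} proved that the dimerised configuration is the unique minimizer, up to translation, for non-interacting electrons and harmonic bonds. Lieb and Nachtergaele~\cite{LN} treated Hubbard interactions and general elastic energies.

Less is known on the honeycomb lattice. Frank and Lieb~\cite{FL} showed that the lowest energy per atom is reached by a reflection-symmetric configuration with at most three hopping amplitudes. They argued that no other structure can be optimal, but left this unproved. For non-interacting electrons and harmonic bonds of rigidity $\mu$, Gontier, Roussigné and Séré~\cite{GRS} proved that an optimal configuration in this three-parameter family has two equal amplitudes. They showed that it is distorted for $\mu$ below a first constant, numerically $0.888$, and pristine above a second one, numerically $1.114$. They conjectured that there is a single transition, at the first constant. Uniqueness in the distorted phase also remained open.

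In this paper we settle these three questions for configurations of arbitrary period, and we compute the critical rigidity and the behaviour near it.

\subsection{The energy per atom}

A \emph{configuration} $\bt=(t_{xy})$ assigns a real amplitude to each bond of the honeycomb lattice. It is \emph{periodic} if it is invariant under two independent lattice translations. On a finite set $\Lambda$ of atoms we consider
\[
\HH_\Lambda(\bt)=-\sum_{\{x,y\}\subset\Lambda}\ \sum_{s=\uparrow,\downarrow}t_{xy}\big(c^*_{xs}c_{ys}+c^*_{ys}c_{xs}\big)+U\sum_{x\in\Lambda}\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big)
\]
on Fock space, with $U\in\R$. Removing a bond changes the ground state energy by $O(1)$. So for periodic $\bt$, the ground state energy in a rectangle or parallelogram $\Lambda$ is $|\Lambda|\fe(\bt)+O(|\partial\Lambda|)$, for some number $\fe(\bt)$. If $U=0$, then $\fe(\bt)=-\VTr|T(\bt)|$, where $T(\bt)$ is the hopping matrix and $\VTr$ is the trace per atom.

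Colour the bonds with three colours so that each hexagon shows two alternating colours. We call the perpendicular bisectors of the bonds \emph{mirror lines}. The reflections in these lines preserve the colouring. Let $\bt_x=(t_{x,1},t_{x,2},t_{x,3})$ be the amplitudes at the atom $x$, ordered by colour. We say that $\bt$ is \emph{symmetric} if $\bt_x$ is independent of $x$, and we identify a triple $(t,u,v)$ with the corresponding symmetric configuration. These are the configurations of~\cite{FL}.

Write $\Av_x$ for the average over atoms. The Peierls energy of~\cite{GRS}, with rigidity $\mu>0$, is
\[
\boxed{\cE(\bt)=-\VTr|T(\bt)|+\frac\mu4\Av_x\sum_{i=1}^3(t_{x,i}-1)^2.}
\]
We denote by $\av f$ the mean value of a periodic function of $\bk\in\R^2$. With $\ba_1,\ba_2=(\sqrt3/2,\pm1/2)$, the bands of $T(1,1,1)$ are $\pm m(\bk)$, where $m(\bk)=|1+\re^{\ri\bk\cdot\ba_1}+\re^{\ri\bk\cdot\ba_2}|$. The best pristine configuration $(t,t,t)$ has $t=t_*(\mu):=1+\frac2{3\mu}\av m$.

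\subsection{Main results}

Our first result holds with interactions. Absolute values of triples are taken entry by entry.

\begin{theorem}[Reflection symmetry]\label{thm:sym}
For every $U\in\R$ and every periodic configuration $\bt$,
\begin{equation}\label{eq:chess}
\fe(\bt)\ge\Av_x\fe(|\bt_x|).
\end{equation}
If all amplitudes are positive, equality holds if and only if $\bt$ is symmetric. In particular, for any $F:(0,\infty)\to\R$, every minimizer of
\begin{equation}\label{eq:EF}
\fe(\bt)+\tfrac12\Av_x\sum_iF(t_{x,i})
\end{equation}
among positive periodic configurations is symmetric.
\end{theorem}

Inequality~\eqref{eq:chess} is a form of the theorem of Frank and Lieb, and the new point is the case of equality. Positivity is needed there: if $\bt$ equals $1$ on a periodic perfect matching and $0$ elsewhere, equality holds whatever the matching.

\begin{theorem}[Sharp phase transition]\label{thm:main}
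Let $\varpi=3\,\Gamma(1/3)^6/(2^{11/3}\pi^4)$ and
\[
\boxed{\mu_c:=\frac23\av{\frac5m-2m}=2\varpi-\frac8{\pi^2\varpi}=0.88867\ldots}
\]
The minimizers of $\cE$ among all real periodic configurations are as follows.
\begin{enumerate}
\item[(i)] For $0<\mu<\mu_c$ there are exactly three, namely the permutations of one triple $(t,t,v)$ with $0<t<v$. The amplitudes depend continuously on $\mu$, and $t/v$ increases strictly from $0$ to $1$.
\item[(ii)] For $\mu\ge\mu_c$ there is exactly one, namely $(t_*,t_*,t_*)$.
\item[(iii)] Let $t_c=t_*(\mu_c)$, and let $c_*>0$ be given by~\eqref{eq:cstar}. As $\mu\uparrow\mu_c$,
\[
v-t\sim\frac{3t_c}{c_*}(\mu_c-\mu),\qquad \cE(t_*,t_*,t_*)-\min\cE\sim\frac{t_c}{2c_*^2}(\mu_c-\mu)^3 .
\]
\end{enumerate}
\end{theorem}

The spectral gap of $T(t,t,v)$ has width $2(v-t)$ \cite[Lemma~2.1]{GRS}, so it closes linearly at $\mu_c$. Continuity does not follow from symmetry, which allows a cubic term in the energy and thus suggests a first-order transition. The role of Dirac fermions in overcoming this term is discussed in the physics literature, see~\cite{LJJY}. In our proof it appears as a lower bound on the contribution of the Dirac cones.

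For $U\neq0$ we obtain only the reduction to three amplitudes, and we do not determine the phase diagram. For $U=0$, it is asked in~\cite{GRS} whether two amplitudes remain equal for other elastic energies. We show in Appendix~\ref{app:F} that they do if $F'''\le0$, but not for every strongly convex $F$.

Theorem~\ref{thm:sym} rests on a strict version of Lieb's reflection positivity for fermions~\cite{L}. Uniqueness on finite rings was obtained in~\cite{LN}, but in two dimensions one needs a gain proportional to the length of the mirror line. For flux configurations on the square lattice, an extensive cost of defects was derived from chessboard estimates in~\cite{GP}. Here we compare the short-time correlations of the two half-planes. For Theorem~\ref{thm:main}, we show that $\VTr|T(t,t,v)|$ is a strictly concave function of $2t+v$ when $2t^2+v^2$ is fixed. This fails pointwise in $\bk$, and holds only after averaging.

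\section{First facts on symmetric configurations}\label{sec:facts}

\subsection{The characteristic polynomial}

A symmetric configuration has the periods $\bb_1=2\ba_1-\ba_2$ and $\bb_2=2\ba_2-\ba_1$. Set $\theta_1=-\bk\cdot\bb_1$, $\theta_2=-\bk\cdot\bb_2$ and $\theta_3=-\theta_1-\theta_2$. As in~\cite[Section~2.2]{GRS}, the Bloch matrix of $T(t,u,v)$ is off-diagonal, with blocks $A$ and $A^*$, where
\[
A=\begin{pmatrix}t&v\re^{\ri\theta_1}&u\\u&t&v\re^{\ri\theta_3}\\v\re^{\ri\theta_2}&u&t\end{pmatrix}.
\]
We use the variables
\begin{gather*}
\sigma=t+u+v,\qquad a=\tfrac12\big[(t-u)^2+(u-v)^2+(v-t)^2\big],\qquad W=27\,tuv,\\
w=\re^{\ri\theta_1}+\re^{\ri\theta_2}+\re^{\ri\theta_3},\qquad \zeta=\xi+\ri\eta=(3-w)/27 .
\end{gather*}
Computing $\delta:=\det A$ and the nine $2\times2$ minors of $A$ gives
\begin{equation}\label{eq:P}
\begin{gathered}
P(\lambda):=\det(\lambda+A^*A)=\lambda^3+\alpha\lambda^2+\beta\lambda+|\delta|^2,\\
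\alpha=\sigma^2+2a=3(t^2+u^2+v^2),\qquad\delta=\sigma a+W\zeta,\qquad\beta=a^2+2\sigma\Re\delta .
\end{gathered}
\end{equation}
Let $G$, $S$ and $D$ be the first, second and third elementary symmetric functions of the singular values of $A$. Then
\begin{equation}\label{eq:GSD}
G^2=\alpha+2S,\quad S^2=\beta+2GD,\quad D=|\delta|,\quad G=\frac1\pi\int_0^\infty\log\frac{P(z^2)}{z^6}\rd z .
\end{equation}
In particular $G$ increases with $\beta$ and $D$ at fixed $\alpha$. The energy is
\begin{equation}\label{eq:E3}
\cE(t,u,v)=-\frac13\av G+\frac\mu4\Big(\frac\alpha3-2\sigma+3\Big).
\end{equation}
Let $\Delta=GS-D$, which is the product of the three pairwise sums of singular values. From~\eqref{eq:GSD} and the inequalities between means,
\begin{gather}
(\Delta/G)^2=\beta+D(G+\alpha/G)+D^2/G^2,\label{eq:Delta}\\
\sqrt\alpha\le G\le\sqrt{3\alpha},\qquad S\le G^2/3,\qquad D\le G^3/27,\qquad\Delta\le(2G/3)^3 .\label{eq:means}
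\end{gather}

The following reduction, and the idea of varying $W$, come from~\cite[Section~3]{GRS}.

\begin{lemma}\label{lem:kek}
Among non-negative triples with given $\sigma>0$ and $a$, the quantity $\av G$ is strictly increasing in $W$. It is maximal exactly at the permutations of
\begin{equation}\label{eq:kek}
\tfrac\sigma3(1-h,1-h,1+2h),\qquad h:=\sqrt a/\sigma\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi>0$ almost everywhere, $\beta$ and $D$ increase strictly with $W\ge0$. The three amplitudes can be written as $\frac13(\sigma+2\sqrt a\cos(\vartheta+2\pi l/3))$, $l=0,1,2$. Then $W=\sigma^3-3\sigma a+2a^{3/2}\cos3\vartheta$, which is maximal at~\eqref{eq:kek}.
\end{proof}

\subsection{Averages over the Brillouin zone}

\begin{lemma}\label{lem:zeta}
Let $\rho=9\sqrt3/(2\pi)$.
\begin{enumerate}
\item[(a)] We have $0\le\xi\le\frac16$, $\eta^2\le2\xi^3$ and $\av\xi=\frac19$.
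\item[(b)] If $f\ge0$ is non-increasing, then $\av{f(\xi)}\ge\rho\int_0^{1/8}f$.
\item[(c)] We have $\av{\eta^2/\xi^3}=3\sqrt3/(2\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\av w=0$ and $3+2\Re w=|1+\re^{\ri\theta_1}+\re^{-\ri\theta_2}|^2\ge0$. Also $27\xi=2\sum\sin^2(\theta_l/2)$ and $27\eta=4\prod\sin(\theta_l/2)$, so the arithmetic-geometric mean inequality completes (a).

Next, $27\xi\le q(\theta):=\theta_1^2+\theta_1\theta_2+\theta_2^2$. For $r\le\frac18$, the ellipse $\{q\le27r\}$ lies in $[-\pi,\pi]^2$ and fills a fraction $\rho r$ of it. This gives (b). The integral (c) is computed in Appendix~\ref{app:av}.
\end{proof}

Note also that $\xi\ge c|\theta|^2$ on $[-\pi,\pi]^2$, so $\xi^{-1/2}$ is integrable.

\section{Reflection symmetry of minimizers}

In this section we prove Theorem~\ref{thm:sym}. The constants $c,C>0$ depend only on $U$ and on an upper bound for the $|t_{xy}|$, unless stated otherwise.

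\subsection{Strict reflection positivity}

Let $\ell$ be a mirror line. We call the bonds crossing it \emph{rungs}. Let $\Lambda$ be a finite set containing both ends or neither end of each rung. To \emph{double} one half of $\Lambda$ means to join it to its mirror image by the rungs, whose amplitudes are replaced by their absolute values. Let $E$ be the ground state energy of $\HH_\Lambda(\bt)$, and $E_L$, $E_R$ those of the doubled left and right halves.

Suppose that a hexagon has successive positive amplitudes $t_1,\dots,t_6$, and that $\ell$ crosses the sides $1$ and $4$. Its \emph{defect} with respect to $\ell$ is
\[
\sqrt{t_1t_4}\,(t_1+t_4)\,|t_2t_3-t_5t_6| .
\]

\begin{lemma}\label{lem:RP}
We have $2E\ge E_L+E_R$. If $\bt$ is positive, and $N$ hexagons of $\Lambda$ crossed by $\ell$ have defect at least $\varepsilon$, then
\[
2E\ge E_L+E_R+c\,\varepsilon^9N .
\]
\end{lemma}

\begin{proof}
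\emph{Step 1. The partition function as a scalar product.} This step is Lieb's argument~\cite{L}, written with Majorana operators as in~\cite{JP}. The left ends of the rungs all lie in one sublattice $\mathsf A$. On $\mathsf A$ write $2c_{x\uparrow}=\gamma_x^1+\ri\gamma_x^2$ and $2c_{x\downarrow}=\gamma_x^3+\ri\gamma_x^4$. On the other sublattice use the same formulas with an extra factor $\ri$. Then
\[
\HH:=\HH_\Lambda(\bt)=-\frac\ri2\sum_{x\in\mathsf A,\ y\sim x}\ \sum_{r=1}^4t_{xy}\gamma_x^r\gamma_y^r-\frac U4\sum_x\gamma_x^1\gamma_x^2\gamma_x^3\gamma_x^4 .
\]
The reflection $x\mapsto\bar x$ exchanges the sublattices. Hence the antilinear homomorphism $\gamma_x^r\mapsto\gamma_{\bar x}^r$ maps the Hamiltonian of a half to that of its mirror image. Changing the sign of some $\gamma_{\bar x}^r$, we may assume that the rung amplitudes $K_x=t_{x\bar x}$ are non-negative. This does not affect $E$, $E_L$ or $E_R$.

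Fix an inverse temperature $\beta$. Let $p=(s,x,r)$ consist of a time $s\in[0,\beta]$, the left end $x$ of a rung, and an index $r$. Put
\[
\psi(p)=\sqrt{K_x/2}\,\gamma_x^r(s),\qquad\bar\psi(p)=\sqrt{K_x/2}\,\gamma_{\bar x}^r(s).
\]
Here $\gamma(s)=\re^{sH}\gamma\re^{-sH}$, where $H$ is the Hamiltonian appearing in the same expression. Let $\cT$ be the fermionic time ordering and $\tr$ the normalised trace. Define
\[
\Xi_L(p_1,\dots,p_n)=\tr\big(\re^{-\beta\HH_{\rm left}}\,\cT\psi(p_1)\cdots\psi(p_n)\big),
\]
and define $\Xi_R$ in the same way from the mirror image of the right half. These functions are antisymmetric, vanish for odd $n$, and grow at most exponentially in $n$. So they define vectors in the fermionic Fock space over $L^2(\mathrm dp)$, with scalar product $(\Xi,\Xi')=\sum_n\frac1{n!}\int\overline\Xi\,\Xi'$ and annihilation operators $(\mathsf a(f)\Xi)(\cdot)=\int f(p)\Xi(p,\cdot)\rd p$ for real $f$.

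Let $f_j,g_j$ be real functions, with supports disjoint for different values of $j$, and write $\psi(f)=\int f\psi$. Then
\begin{equation}\label{eq:dyson}
\tr\Big(\re^{-\beta\HH}\,\cT\prod_j\ri\psi(f_j)\bar\psi(g_j)\Big)=\Big(\Xi_R,\ \prod_j\mathsf a^*(g_j)\mathsf a(f_j)\,\Xi_L\Big).
\end{equation}
Indeed, the Dyson expansion in the rung terms inserts further factors $\ri\psi(p)\bar\psi(p)$. In a term with $n$ factors in total, moving all the $\psi$ to the left produces the phase $\ri^n(-1)^{n(n-1)/2}$. The trace then factorises into $\Xi_L\overline{\Xi_R}$. Only even $n$ contribute, and for these the phase is $1$.

Formula~\eqref{eq:dyson} also applies to the doubled halves. So the three partition functions are $Z=(\Xi_R,\Xi_L)$, $Z_L=\|\Xi_L\|^2$ and $Z_R=\|\Xi_R\|^2$. The first claim follows from $Z^2\le Z_LZ_R$ as $\beta\to\infty$.

\medskip
\emph{Step 2. A weighted Cauchy--Schwarz inequality.} Among the $N$ hexagons, select at least $N/5$ whose positions along $\ell$ are congruent modulo $5$, and label them by $i$. Their mutual graph distances are at least $8$. Let $x_i,y_i$ be the left ends of the two rungs of hexagon $i$.

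Fix a real $\Phi\in C_c^\infty(0,1)$ such that $\varphi=\Phi''$ has $L^2$ norm $1$. Then
\[
\int\varphi(s)\rd s=\int s\varphi(s)\rd s=0,\qquad\iint\varphi(s)\varphi(s')|s-s'|^3\rd s\rd s'=12\|\Phi\|_2^2 .
\]
Take $\beta=J\tau$ with $J$ an integer and $\tau$ small. For $0\le j<J$, let $f_{x,j}$ be the function $\tau^{-1/2}\varphi(s/\tau-j)$, placed at the site $x$ and the index $r=1$. The operators
\[
\cO_{ij}=\mathsf a^*(f_{x_i,j})\mathsf a(f_{y_i,j})+\mathsf a^*(f_{y_i,j})\mathsf a(f_{x_i,j})
\]
are self-adjoint, commute, and have norm $1$. For $|\kappa|\le\frac12$ we have $(1+\kappa\cO_{ij})^{-1}\le\re^{2\kappa^2}(1-\kappa\cO_{ij})$. Hence, for any $|\kappa_i|\le\frac12$,
\begin{equation}\label{eq:CS}
Z^2\le\re^{2J\sum_i\kappa_i^2}\Big(\Xi_L,\prod_{i,j}(1+\kappa_i\cO_{ij})\Xi_L\Big)\Big(\Xi_R,\prod_{i,j}(1-\kappa_i\cO_{ij})\Xi_R\Big).
\end{equation}
Let $H$ be the Hamiltonian of the doubled left half. By~\eqref{eq:dyson}, the first scalar product equals $\tr(\re^{-\tau H}\cW)^J$, where
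\[
\cW=\cT\prod_i(1+\kappa_iO_i),\qquad O_i=\ri\psi(f_{x_i,0})\bar\psi(f_{y_i,0})+\ri\psi(f_{y_i,0})\bar\psi(f_{x_i,0}).
\]
By Hölder's inequality for traces, it is at most $\|\cW\|^JZ_L$.

\medskip
\emph{Step 3. Short-time expansion.} We claim that for $\tau\le c$,
\begin{equation}\label{eq:W}
\|\cW\|\le\prod_i\big(1+\kappa_i\lambda_i^L+C|\kappa_i|\tau^5\big),\qquad\lambda_i^L=-2\|\Phi\|_2^2\,\tau^4\sqrt{t_1t_4}\,(t_1+t_4)\,t_2t_3,
\end{equation}
where $t_1,\dots,t_6$ are the amplitudes of hexagon $i$, with $t_2,t_3$ on the left.

Expand $\gamma_x(s)=\sum_ns^n\ad_H^n\gamma_x/n!$. The operator $\ad_H^n\gamma_x$ is a sum of at most $C^nn!$ odd monomials, with coefficients bounded by $C^n$, supported within distance $n$ of $x$. Let $O_i^{(n)}$ be the part of $O_i$ of total degree $n$ in the two time variables. Its \emph{weight}, meaning the integral of the sum of the norms of its terms, is at most $(C\tau)^{n+1}$.

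We first compute the part of degree at most $3$. With $x=x_i$, $y=y_i$ and $r=1$,
\[
\cT\gamma_x(s)\gamma_{\bar y}(s')=\tfrac12[\gamma_x(s),\gamma_{\bar y}(s')]+\tfrac12\operatorname{sgn}(s-s')\{\gamma_x(s),\gamma_{\bar y}(s')\}.
\]
Up to degree $3$ the commutator integrates to zero, because $\varphi$ has two vanishing moments. The anticommutator equals $\re^{s'H}\{\gamma_x(s-s'),\gamma_{\bar y}\}\re^{-s'H}$. The sites $x$ and $\bar y$ are opposite vertices of the hexagon, so $\{\ad_H^n\gamma_x,\gamma_{\bar y}\}=0$ for $n<3$. For $n=3$, only three successive hopping terms can reach $\bar y$, and they do so along the two halves of the doubled hexagon. This gives the scalar
\[
\{\ad_H^3\gamma_x,\gamma_{\bar y}\}=2\ri\,(t_1+t_4)\,t_2t_3,
\]
independently of $U$. The same holds with $x$ and $y$ exchanged. Integrating, we get $\cT O_i^{(\le3)}=\lambda_i^L$.

Now expand $\cW$ by choosing, for each $i$, either the main factor $1+\kappa_iO_i^{(\le3)}$ or a remainder $\kappa_iO_i^{(n)}$ with $n\ge4$. Different main factors have disjoint supports. A main factor whose support meets no chosen remainder comes out of the time ordering as the scalar $1+\kappa_i\lambda_i^L$. Any other main factor is bounded by its weight $1+C\tau\le2(1+\kappa_i\lambda_i^L)$. A remainder of degree $n$ meets at most $n$ main factors. Therefore
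\[
\|\cW\|\le\prod_i\Big(1+\kappa_i\lambda_i^L+|\kappa_i|\sum_{n\ge4}2^n(C\tau)^{n+1}\Big),
\]
which proves~\eqref{eq:W}.

The same bound holds on the right, with $-\kappa_i$ in place of $\kappa_i$ and $t_5t_6$ in place of $t_2t_3$. So~\eqref{eq:CS} gives
\[
\log\frac{Z^2}{Z_LZ_R}\le J\sum_i\Big(\kappa_i(\lambda_i^L-\lambda_i^R)+C|\kappa_i|\tau^5+2\kappa_i^2\Big),\qquad|\lambda_i^L-\lambda_i^R|\ge c\,\tau^4\varepsilon .
\]
We may assume $\varepsilon\le C$, since otherwise $N=0$. Take $\tau=c_1\varepsilon$ and $|\kappa_i|=c_2\tau^4\varepsilon$ with $c_1,c_2$ small, and give $\kappa_i$ the sign of $\lambda_i^R-\lambda_i^L$. Each term of the sum is then at most $-c\varepsilon^{10}$. Dividing by $\beta=J\tau$ and letting $J\to\infty$ concludes the proof.
\end{proof}

\subsection{Folding}

Fix one of the three families $(\ell_n)_{n\in\mathbb Z}$ of parallel mirror lines. The atoms between $\ell_{n-1}$ and $\ell_n$ form the $n$-th zigzag chain. The \emph{fold} $\bt^{(n)}$ is the configuration that is invariant under all reflections of the family, equals $\bt$ on this chain, and equals $|\bt|$ on the adjacent rungs. If $\bt$ is periodic, so are its folds, and there are finitely many of them up to translation.

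The next lemma is a chessboard estimate~\cite{FILS} with free boundaries, as in~\cite{GLL}, in which we keep the remainder.

\begin{lemma}\label{lem:fold}
For periodic $\bt$ we have $\fe(\bt)\ge\Av_n\fe(\bt^{(n)})$. If $\bt$ is positive, the inequality is strict as soon as one hexagon has a non-zero defect with respect to one of the $\ell_n$.
\end{lemma}

\begin{proof}
Here constants may depend on $\bt$. We keep only the atoms in a band perpendicular to the $\ell_n$, which contains $\nu$ atoms of each chain. For $n\ge2$, consider the configuration equal to $\bt$ up to chain $n$, and to $\bt^{(n)}$ beyond it. For $j\ge0$, restrict it to the chains $1,\dots,n-1+j$ and double it across $\ell_{n-1+j}$. Let $E_{n,j}$ be the resulting ground state energy. Note that $E_{n,1}=E_{n+1,0}$.

For $j\ge1$, cut the system $(n,j)$ along $\ell_{n-2+j}$. The doubled halves are the system $(n,j-1)$ and a mirror image of the system $(n,j+1)$. By Lemma~\ref{lem:RP}, the sequence $j\mapsto E_{n,j}$ is concave. Its increments are therefore at least $\lim_jE_{n,j}/j=2\nu\,\fe(\bt^{(n)})+O(1)$. Using the remainder for $j=1$, we get
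\[
E_{n+1,0}-E_{n,0}\ge E_{n,2}-E_{n,1}+c\varepsilon^9N_{n-1}\ge2\nu\,\fe(\bt^{(n)})-C+c\varepsilon^9N_{n-1}.
\]
Here $N_{n-1}$ counts the hexagons of the band with defect at least $\varepsilon$ with respect to $\ell_{n-1}$, and is set to $0$ if $\bt$ is not positive.

Sum over $2\le n\le n_0$, and use $E_{2,0}=O(\nu)$ and $E_{n_0+1,0}=2n_0\nu\,\fe(\bt)+O(n_0+\nu)$. Then divide by $2n_0\nu$ and let $n_0,\nu\to\infty$. By periodicity, one defective hexagon gives a positive density of hexagons with the same defect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\cD(\bt)=\fe(\bt)-\Av_x\fe(|\bt_x|)$. In $\bt^{(n)}$, the triples $|\bt_x|$ are distributed as in the $n$-th chain of $\bt$. So Lemma~\ref{lem:fold} gives
\begin{equation}\label{eq:Dfold}
\cD(\bt)\ge\Av_n\cD(\bt^{(n)}).
\end{equation}

\emph{The inequality.} Following~\cite{FL}, we fold repeatedly in different directions. Call a bond $\{x,y\}$ \emph{bad} if $t_{xy}<0$ or $|\bt_x|\ne|\bt_y|$, and let $\mathfrak b(\bt)$ be the proportion of bad bonds. Cut the lattice into cells of side $L$. A cell that touches no bad bond carries a non-negative symmetric configuration. The other cells have proportion at most $CL^2\mathfrak b(\bt)$. Hence
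\[
\cD(\bt)\ge-C/L-CL^2\mathfrak b(\bt).
\]
A fold has no bad rung, and its other bonds are bad exactly when their originals are. If the rungs are in the direction containing the most bad bonds, then $\Av_n\mathfrak b(\bt^{(n)})\le\frac23\mathfrak b(\bt)$. After $p$ applications of~\eqref{eq:Dfold} we obtain $\cD(\bt)\ge-C/L-CL^2(2/3)^p$. Letting $p\to\infty$ and then $L\to\infty$ proves~\eqref{eq:chess}.

\emph{The case of equality.} Let $\bt$ be positive with $\cD(\bt)=0$. Since $\cD\ge0$, equality holds in~\eqref{eq:Dfold} in all three directions, and $\cD$ vanishes on all folds. By Lemma~\ref{lem:fold}, every hexagon of $\bt$ and of its folds satisfies
\begin{equation}\label{eq:hex}
t_it_{i+1}=t_{i+3}t_{i+4},\qquad i\in\mathbb Z/6\mathbb Z .
\end{equation}
If $(t_1,\dots,t_6)$ is a hexagon of $\bt$, then $(t_1,t_2,t_3,t_4,t_3,t_2)$ is a hexagon of a fold. So $t_1t_2=t_4t_3$. By~\eqref{eq:hex} we also have $t_3t_4=t_6t_1$, hence $t_2=t_6$. The labelling was arbitrary, so the amplitudes alternate around every hexagon. This means that $\bt_x=\bt_y$ for neighbouring atoms, and $\bt$ is symmetric. The converse is clear.

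Finally, the elastic term in~\eqref{eq:EF} is an average over the triples $\bt_x$. If $\cD(\bt)>0$, one of these triples therefore has lower energy than $\bt$.
\end{proof}

\section{Uniqueness of the Kekulé minimizer}\label{sec:conc}

We now take $U=0$ and consider the triples~\eqref{eq:kek}, for which $W=\sigma^3-3\sigma a+2a^{3/2}$. A prime denotes the derivative in $\sigma$ at fixed $\alpha$, so that $a'=-\sigma$. The function
\[
M(h):=-\tfrac23\av{G'}
\]
depends only on $h$, by homogeneity. From~\eqref{eq:E3},
\begin{equation}\label{eq:Eprime}
\cE'=\tfrac12\big(M(h)-\mu\big).
\end{equation}
In the rest of this section, all quantities are evaluated at $\sigma=1$ after differentiation. Then $a=h^2$, $\alpha=1+2h^2$ and $h'=-\alpha/(2h)$, so
\begin{equation}\label{eq:Mprime}
\frac{\mathrm dM}{\mathrm dh}=-\frac{4}{3\alpha}\,h\av{-G''}.
\end{equation}
For $h>0$ the matrix $A$ is invertible for all $\bk$, so $G$ is smooth. Our goal is the following estimate.

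\begin{proposition}\label{prop:conc}
For all $0<h\le1$, we have $h\av{-G''}\ge1/200$.
\end{proposition}

\subsection{The first two derivatives}

Write $\delta=D\re^{\ri\phi}$, $R=\Re\delta=a+W\xi$ and $\tilde\xi=\Re(\re^{-\ri\phi}\zeta)$. We compute
\begin{gather*}
W=1-3h^2+2h^3\in[0,1],\qquad W'=3(1-h)(2+h),\qquad W''=15-3h+\frac3{2h},\\
\delta'=a-1+W'\zeta,\qquad\delta''=-3+W''\zeta,\qquad\Im(\bar\delta\delta')=\alpha(1-h^3)\eta .
\end{gather*}
Differentiating~\eqref{eq:GSD} gives $S'=GG'$ and $\Delta G'=\frac12\beta'+GD'$, that is,
\begin{equation}\label{eq:G1}
-\Delta G'=b+Gd,\qquad b:=1-a-(W+W')\xi,\qquad d:=(1-a)\cos\phi-W'\tilde\xi .
\end{equation}
A second differentiation gives
\[
\Delta G''=\tfrac12\beta''+GD''+2G'D'-(S+G^2)G'^2,
\]
where $D''=\Re(\re^{-\ri\phi}\delta'')+\Im(\bar\delta\delta')^2/D^3$. We eliminate $D'=-d$ by~\eqref{eq:G1}, and obtain
\begin{equation}\label{eq:G2}
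-\Delta G''=\cA-\cB+\cC,
\end{equation}
with
\begin{align*}
\cA&=4-a-(2W'+W'')\xi+G\,(3\cos\phi-W''\tilde\xi),\\
\cB&=G\alpha^2(1-h^3)^2\eta^2/D^3,\\
\cC&=KG'^2-2bG'/G,\qquad K:=G^2-S+2D/G .
\end{align*}

By Lemma~\ref{lem:zeta}(a) we have $|\zeta|\le\xi\sqrt{1+2\xi}$. Therefore
\begin{equation}\label{eq:angle}
\tilde\xi\le|\zeta|\le\min\Big\{\xi+\xi^2,\frac{2\xi}{\sqrt3}\Big\},\qquad\cos\phi\ge\frac\xi{|\zeta|}\ge1-\xi .
\end{equation}
From $W\ge1-3a$, $\xi\le\frac16$ and~\eqref{eq:Delta}, we also get
\begin{equation}\label{eq:weights}
R\ge\xi+\frac a2,\qquad\frac1\Delta\le\frac G\Delta\le\frac1{2\sqrt R}.
\end{equation}
By~\eqref{eq:G1} and dominated convergence, $M$ is continuous on $[0,1]$. At $h=1$ we have $b=d=0$, so $M(1)=0$.

\subsection{Proof of Proposition~\ref{prop:conc}}

Set
\[
\cA_1=4-h^2-\Big(27-9h-6h^2+\frac3{2h}\Big)\xi,\qquad\cA_2=3-\Big(\frac{41}2-\frac{7h}2+\frac7{4h}\Big)\xi .
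\]
By~\eqref{eq:angle},
\[
\cA\ge\cA_1+G\cA_2+\Big(\frac76-\frac2{\sqrt3}\Big)GW''\xi .
\]
When $\xi>\frac18$, the last term absorbs the negative part of $\cC$. Indeed, in this region $S^2\ge4R\ge\frac12$, so $G^2\ge1+\sqrt2$. As $W''\ge\frac{27}2$, the last term exceeds $0.03$. On the other hand, $W+W'=(1-h)(7+4h-2h^2)$ gives
\[
-\tfrac16\le b\le\tfrac18(1+3h-2h^2)\le\tfrac{17}{64}.
\]
Since $K\ge\frac23G^2$, we get $\cC\ge-b^2/(KG^2)\ge-\frac32b^2/G^4>-0.02$. It follows that $h\av{-G''}\ge\mathrm I-\mathrm{II}+\mathrm{III}$, where
\[
\mathrm I=h\av{\frac{\cA_1+G\cA_2}\Delta},\qquad\mathrm{II}=h\av{\frac\cB\Delta},\qquad\mathrm{III}=h\av{\frac\cC\Delta\,\mathbf 1_{\xi\le1/8}}.
\]

\medskip
\emph{The term $\mathrm I$.} We first show that, for $\omega=1/\Delta$ and for $\omega=G/\Delta$,
\begin{equation}\label{eq:cheb}
\av{(1-9\xi)\,\omega}\ge0 .
\end{equation}
At fixed $|w|$, the quantities $\beta$ and $D=|a+W(3-w)/27|$ are non-increasing in $\Re w$, and so is $G$. The right side of~\eqref{eq:Delta} increases with $\beta$ and $D$. Its derivative in $G$ is $D(G^3-\alpha G-2D)/G^3$. The bracket equals $2\Delta\ge0$ at an actual value of $G$, and grows with $G$. So both weights $\omega$ are non-decreasing in $\Re w$ at fixed $|w|$.

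Adding $2\pi/3$ to all the $\theta_l$ multiplies $w$ by $\re^{2\ri\pi/3}$. The three values of $1-9\xi=\frac13\Re w$ on an orbit sum to zero, so Chebyshev's sum inequality gives~\eqref{eq:cheb}.

Let $p_i$ be the value of $\cA_i$ at $\xi=\frac19$, namely
\[
p_1=1+h-\frac{h^2}3-\frac1{6h},\qquad p_2=\frac{13+7h}{18}-\frac7{36h}.
\]
Both $\cA_i-p_i$ and $\cA_i-9p_i\xi$ are positive multiples of $1-9\xi$. So $\av{\cA_i\omega}$ is at least $p_i\av\omega$, and at least $9p_i\av{\xi\omega}$. By~\eqref{eq:weights} we have $\av{\xi\omega}\le\frac12\av\xi^{1/2}=\frac16$. Thus
\begin{equation}\label{eq:I}
\mathrm I\ge\tfrac32\big(\min\{hp_1,0\}+\min\{hp_2,0\}\big),
\end{equation}
and the right side is non-decreasing in $h$.

For $h\ge\frac13$ we can do better. Here $h/\alpha\ge\frac3{11}$ and $p_2\ge0.268$. Also $p_1\ge0.41\sqrt{3\alpha}$, because the difference is concave in $h$ and positive at $\frac13$ and at $1$. By~\eqref{eq:means} we have $G/\Delta\ge9/(8\alpha)$ and $G\le\sqrt{3\alpha}$, so
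\begin{equation}\label{eq:Ibis}
\mathrm I\ge\frac{9h}{8\alpha}\Big(\frac{p_1}{\sqrt{3\alpha}}+p_2\Big)\ge0.207\qquad\text{for }h\ge\tfrac13 .
\end{equation}

\medskip
\emph{The term $\mathrm{II}$.} Let $r=a/\xi\ge6a$. Then $\alpha\le1+r/3$ and $R/\xi=r+W\ge1+r/2$. By~\eqref{eq:weights},
\begin{equation}\label{eq:II}
\frac{h\cB}\Delta\le\frac{h\alpha^2\eta^2}{2R^{7/2}}\le\frac{\eta^2}{2\xi^3}\cdot\frac{\sqrt r\,(1+r/3)^2}{(1+r/2)^{7/2}} .
\end{equation}
The last fraction is maximal at $r=\sqrt7-2$, where it is less than $0.446$. Lemma~\ref{lem:zeta}(c) gives $\mathrm{II}\le0.185$ for all $h$.

\medskip
\emph{The term $\mathrm{III}$.} This is the contribution of the Dirac cones. Let $\xi\le\frac18$. We have $W+W'\le7(1-a)$ and $W'\le6(1-a)$. With~\eqref{eq:angle}, this shows that $b$ and $d$ are both at least
\[
b_0:=(1-a)(1-8\xi)\ge0 .
\]
So $-G'\ge(1+G)b_0/\Delta$, and in particular $\mathrm{III}\ge0$. Using $2S\le G^2-1$, we find
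\[
\frac\cC\Delta\ge\frac{(1+G)b_0^2}{\Delta^3}\Big[K(1+G)+\frac{2\Delta}G\Big]\ge\frac{(1+G)^2(G^2+2G-1)}{2G^3}\,\frac{b_0^2}{(\Delta/G)^3}.
\]
The first fraction on the right is minimal on $[1,\infty)$ at $G=\sqrt3$, where it exceeds $3.92$.

Assume now $h\le\frac13$. Since $a\le R\le D$, formulas \eqref{eq:Delta} and~\eqref{eq:means} give
\[
(\Delta/G)^2\le D\Big(a+2+\frac{37}{27}\sqrt{3\alpha}\Big)\le4.74\,D,\qquad D\le a+|\zeta|\le a+\tfrac98\xi .
\]
As $3.92/4.74^{3/2}>\frac38$, Lemma~\ref{lem:zeta}(b) yields, with $k=\sqrt{h^2+9/64}$,
\begin{equation}\label{eq:III}
\mathrm{III}\ge\frac{3\rho}8(1-h^2)^2\,h\int_0^{1/8}\frac{(1-8\xi)^2}{(h^2+9\xi/8)^{3/2}}\rd\xi=\frac\rho{32}(1-h^2)^2\,\frac{3k+h}{(k+h)^3}.
\end{equation}
The integral is computed by taking $(h^2+9\xi/8)^{1/2}$ as the new variable. The right side decreases with $h$, because the last fraction decreases in both $k$ and $h$.

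\medskip
\emph{Conclusion.} On each of the first four intervals below, we evaluate~\eqref{eq:I} at the left end and~\eqref{eq:III} at the right end. On the last one we use~\eqref{eq:Ibis}.
\[
\begin{array}{c|ccccc}
h&(0,\frac1{10}]&[\frac1{10},\frac16]&[\frac16,\frac14]&[\frac14,\frac13]&[\frac13,1]\\[2pt]\hline
\mathrm I\ge&-0.542&-0.264&-0.095&0&0.207\\
\mathrm{III}\ge&0.826&0.533&0.317&0.193&0
\end{array}
\]
In every case $\mathrm I+\mathrm{III}\ge0.193$, while $\mathrm{II}\le0.185$. This proves the proposition.\qed

\subsection{Classification of the minimizers}

We now prove parts (i) and (ii) of Theorem~\ref{thm:main}, with $M(0)$ in place of $\mu_c$. By~\eqref{eq:Mprime} and Proposition~\ref{prop:conc}, $M$ is a decreasing homeomorphism from $[0,1]$ onto $[0,M(0)]$. Set $h_\mu=M^{-1}(\mu)$ if $\mu<M(0)$, and $h_\mu=0$ otherwise. Note that $h_\mu<1$.

At fixed $\alpha>0$, the variable $h$ decreases as $\sigma$ increases. So by~\eqref{eq:Eprime}, the energy of the triple~\eqref{eq:kek} has its unique minimum at $h=h_\mu$, whatever the value of $\alpha$. For this $h$, the energy~\eqref{eq:E3} is a quadratic polynomial in $\sigma$. Its minimum is at
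\[
\sigma=\frac{3+2\av{G}_{\sigma=1}/\mu}{1+2h_\mu^2}>0,
\]
which depends continuously on $\mu$ and equals $3t_*$ when $h_\mu=0$. By Lemma~\ref{lem:kek}, this triple and its permutations are the only minimizers among non-negative triples. Their entries are positive, and $t/v=(1-h_\mu)/(1+2h_\mu)$.

Let $\bt$ be any real periodic configuration. By~\eqref{eq:chess} and the inequality $(t-1)^2\ge(|t|-1)^2$, which is strict for $t<0$,
\[
\cE(\bt)\ge\Av_x\cE(|\bt_x|)\ge\min_{t,u,v\ge0}\cE(t,u,v).
\]
If both inequalities are equalities, then $\bt\ge0$ and each $\bt_x$ is a minimizing triple. So $\bt$ is positive and saturates~\eqref{eq:chess}. By Theorem~\ref{thm:sym} it is symmetric.

\section{The critical rigidity}

\subsection{Computation of $M(0)$}

We evaluate $G'$ at $a=0$ and $\sigma=3$, that is, at the triple $(1,1,1)$. With $Z=27\zeta$ and $X=\Re Z$, we have $\delta=Z$ and $\delta'=2Z-9$. Hence
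\[
P=\lambda^3+9\lambda^2+6X\lambda+|Z|^2,\qquad P'=(14X-54)\lambda+4|Z|^2-18X,
\]
and therefore
\begin{equation}\label{eq:Pprime}
P'=4P-\big(\tfrac53\lambda+3\big)\partial_\lambda P+\lambda^2(\lambda+3).
\end{equation}

By band folding, $P=\prod_{l=0}^2(\lambda+m_l^2)$. Here $m_0=m$, and $m_1,m_2$ are its translates by the dual vectors of $\bb_1,\bb_2$. Explicitly,
\begin{equation}\label{eq:ml}
m_l^2=3+2\Re\big(\re^{2\ri\pi l/3}\Omega\big),\qquad\Omega=\re^{\ri\bk\cdot\ba_1}+\re^{-\ri\bk\cdot\ba_2}+\re^{\ri\bk\cdot(\ba_2-\ba_1)}.
\end{equation}
These translations and the map $\bk\mapsto-\bk$ permute the $m_l$ in all possible ways. Since $\sum m_l^2=9$, it follows that
\[
V(\lambda):=\av{\frac{\lambda+3}P}=\av{\frac1{(\lambda+m_1^2)(\lambda+m_2^2)}}.
\]
By~\eqref{eq:Pprime},
\[
-\frac{P'}P=\sum_l\frac{3-\frac53m_l^2}{\lambda+m_l^2}+1-\frac{\lambda^2(\lambda+3)}P .
\]
Inserting this in the integral formula~\eqref{eq:GSD}, we obtain
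\begin{equation}\label{eq:M0}
-\av{G'}=\av{\frac9{2m}-\frac{5m}2}+\frac1\pi\int_0^\infty\big(1-z^4V(z^2)\big)\rd z .
\end{equation}
The last integral is evaluated with the next lemma, proved in Appendix~\ref{app:ode}.

\begin{lemma}\label{lem:ode}
For $\lambda>0$,
\[
\lambda(\lambda+4)\frac{\mathrm dV}{\mathrm d\lambda}+2(\lambda+3)V=\av{\frac{1+m^2}{(\lambda+m^2)^2}}.
\]
\end{lemma}

The lemma can be rewritten as
\[
1-z^4V(z^2)=\frac{\mathrm d}{\mathrm dz}\Big[z-z^3(z^2+4)V(z^2)\Big]+\av{\frac{2z^2(1+m^2)}{(z^2+m^2)^2}}.
\]
The bracket vanishes at infinity, where $V(z^2)=z^{-4}+O(z^{-6})$. It also vanishes at $0$. Indeed $z^3V(z^2)\le\av{z^3(z^2+m^2)^{-2}}$, and the integrand is dominated by $1/m$. So the integral in~\eqref{eq:M0} equals $\frac\pi2\av{m+1/m}$, and
\[
M(0)=\frac23\av{\frac5m-2m}=\mu_c .
\]

The numbers $\av{m^{\pm1}}$ are moments of the distance travelled by a planar random walk with three unit steps. They are evaluated in~\cite{BNSW}:
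\[
\av{\frac1m}=\frac{3\cdot2^{1/3}}{16\pi^4}\Gamma(\tfrac13)^6=\varpi,\qquad\av m=\varpi+\frac{27\cdot2^{2/3}}{4\pi^4}\Gamma(\tfrac23)^6=\varpi+\frac6{\pi^2\varpi}.
\]
This gives the closed form of $\mu_c$.

\subsection{Behaviour near the transition}

We return to $\sigma=1$ and let $h\to0$ in~\eqref{eq:G2}. By \eqref{eq:weights}, \eqref{eq:II} and dominated convergence,
\[
h\av{\frac\cA\Delta}\to-\frac32\av{\frac{\xi+G|\zeta|}\Delta}_{h=0},\qquad h\av{\frac\cB\Delta}\to0 .
\]
For the last term, set $\theta=h\tilde\theta$ and $r=q(\tilde\theta)/27$. At fixed $\tilde\theta$, the quantities $G,K,b,d$ tend to $1$, and $\Delta/h\to2\sqrt{1+r}$. So $h^3\cC/\Delta\to\frac12(1+r)^{-3/2}$, with the domination $C(1+|\tilde\theta|^2)^{-3/2}$ from~\eqref{eq:weights}. Hence
\[
h\av{\frac\cC\Delta}\to\frac\rho2\int_0^\infty(1+r)^{-3/2}\rd r=\rho .
\]
By~\eqref{eq:Mprime}, we conclude that $M(h)=\mu_c-c_*h+o(h)$, with
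\begin{equation}\label{eq:cstar}
c_*=\frac{6\sqrt3}\pi-2\av{\frac{\xi+G|\zeta|}\Delta}_{\sigma=1,\ h=0}.
\end{equation}
This constant is positive by Proposition~\ref{prop:conc}. Thus $h_\mu\sim(\mu_c-\mu)/c_*$. Since $v-t=\sigma h_\mu$ and $\sigma\to3t_c$, the first formula in (iii) follows.

By~\eqref{eq:Eprime}, moving from $h=0$ to $h=h_\mu$ at fixed $\alpha$ lowers the energy by
\begin{equation}\label{eq:gain}
\sqrt\alpha\int_0^{h_\mu}\frac{(M(h)-\mu)\,h}{(1+2h^2)^{3/2}}\rd h\sim\frac{\sqrt\alpha\,c_*}6\,h_\mu^3 .
\end{equation}
The difference $\cE(t_*,t_*,t_*)-\min\cE$ is at least~\eqref{eq:gain} for the value of $\alpha$ of the pristine triple. It is at most~\eqref{eq:gain} for the value of $\alpha$ of the minimizer. In both cases $\sqrt\alpha\to3t_c$. This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:zeta}(c)}\label{app:av}

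Write $\theta_{1,2}=-\psi\pm\vartheta$, $\theta_3=2\psi$ and $c=\cos\psi$. Then
\[
27\xi=p-2c\cos\vartheta,\qquad27\eta=-2\sin\psi\,(c-\cos\vartheta),\qquad p=4-2c^2 .
\]
The mean over $\vartheta$ of $(p-r\cos\vartheta)^{-1}$ is $(p^2-r^2)^{-1/2}$. Taking second derivatives in $p$ and $r$, and then setting $r=2c$, shows that the mean of $(c-\cos\vartheta)^2(p-r\cos\vartheta)^{-3}$ is
\[
\frac{c^2(2p^2+r^2)-6cpr+p^2+2r^2}{2(p^2-r^2)^{5/2}}=\frac{2+c^2}{8\,(1-c^2)^{1/2}(4-c^2)^{5/2}} .
\]
Therefore
\[
\av{\frac{\eta^2}{\xi^3}}=\frac{27}{2\pi}\int_{-1}^1\frac{2+c^2}{(4-c^2)^{5/2}}\rd c=\frac{27}{4\pi}\Big[\frac c{(4-c^2)^{3/2}}\Big]_{-1}^1=\frac{3\sqrt3}{2\pi}.
\]

\subsection{Proof of Lemma~\ref{lem:ode}}\label{app:ode}

The three frequencies of $\Omega$ in~\eqref{eq:ml} are unit vectors with sum zero. This gives the identities, classical in the theory of the deltoid~\cite{K},
\[
\nabla^2\Omega=-\Omega,\qquad\nabla\Omega\cdot\nabla\Omega=3\overline\Omega-\Omega^2,\qquad|\nabla\Omega|^2=\tfrac12(9-|\Omega|^2).
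\]
Let $u_l=m_l^2-3$, $\nu=\lambda+3$ and $p_l=\nu+u_l$. Using $|\Omega|^2=\frac13(u_1^2+u_1u_2+u_2^2)$, we find
\begin{align*}
\nabla u_0\cdot\nabla u_1&=3u_2-u_2^2+\tfrac52|\Omega|^2-\tfrac92\\
&=\tfrac32\lambda(\lambda+4)-\tfrac52\nu p_1+\big(3-\tfrac\nu2\big)p_2+\tfrac56p_1^2+\tfrac56p_1p_2-\tfrac16p_2^2 .
\end{align*}
The divergence of $\nabla u_0/(p_1p_2)$ has mean zero, and $\nabla^2u_0=-u_0=p_1+p_2-2\nu$. With $g_n=\av{p_0^{-n}}$, the permutation symmetry then gives
\[
g_1-\nu V=\av{\frac{\nabla u_0\cdot\nabla u_1}{p_1^2p_2}}.
\]
By the same symmetry, $\av{p_1^{-2}p_2^{-1}}=-\frac12\,\mathrm dV/\mathrm d\lambda$ and $\av{p_2/p_1^2}=\frac12(3\nu g_2-g_1)$. Substituting, we obtain
\[
\lambda(\lambda+4)\frac{\mathrm dV}{\mathrm d\lambda}+2\nu V=g_1+(1-\lambda)g_2,
\]
which is the claim.

\subsection{Other elastic energies}\label{app:F}

\begin{proposition}
Let $U=0$, and minimize~\eqref{eq:EF} among positive periodic configurations.
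\begin{enumerate}
\item[(i)] If $F\in C^3$ and $F'''\le0$, every minimizer is a permutation of a triple $(t,t,v)$ with $t\le v$.
\item[(ii)] There is a smooth $F$ with $\inf F''>0$ for which minimizers exist, and each of them has three distinct amplitudes.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:sym}, it is enough to consider triples $(t_1,t_2,t_3)$. At fixed $\sigma$ and $a$, the derivative of $\sum F(t_i)$ with respect to $t_1t_2t_3$ is $\sum_iF'(t_i)/\prod_{j\ne i}(t_i-t_j)$. This is a second divided difference of $F'$, so it is non-positive if $F'''\le0$. A positive triple stays positive as $W$ increases, so Lemma~\ref{lem:kek} gives (i).

For (ii), let $\cE$ be the quadratic energy at $\mu=\mu_c$. Its unique minimizer is $\bt_c=(t_c,t_c,t_c)$. We claim that, for small $\mathbf p\in\R^3$,
\begin{equation}\label{eq:flat}
\cE(\bt_c+\mathbf p)-\cE(\bt_c)=\frac{\mu_c}{12}(p_1+p_2+p_3)^2+O(|\mathbf p|^3).
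\end{equation}
The derivative $\partial_WG=(\sigma\xi+G\Re(\re^{-\ri\phi}\zeta))/\Delta$ is bounded near $\bt_c$, because $\Delta\ge c\sqrt\xi$ there by~\eqref{eq:Delta}. So passing to the triple~\eqref{eq:kek} changes the energy by $O(a^{3/2})=O(|\mathbf p|^3)$. Moving to $h=0$ at fixed $\alpha$ changes it by $O(h^3)$, by~\eqref{eq:Eprime} and the expansion of $M$. We end at a pristine triple with $t=t_c+\frac13\sum p_i+O(|\mathbf p|^2)$, whose excess energy is $\frac34\mu_c(t-t_c)^2$. This proves~\eqref{eq:flat}.

Choose a smooth $\chi\ge0$ that vanishes exactly on $\{-4,1,3\}$, is constant outside a compact set, and satisfies $|\chi''|\le\mu_c/2$. Set
\[
F(t)=\frac{\mu_c}2(t-1)^2+\varepsilon^2\chi\Big(\frac{t-t_c}\varepsilon\Big).
\]
By~\eqref{eq:flat}, the triple $\bt_c+\varepsilon(-4,1,3)$ has energy $\cE(\bt_c)+O(\varepsilon^3)$. A minimizer $\bt_c+\varepsilon\mathbf p$ among non-negative triples exists by coercivity, and it must satisfy $\sum\chi(p_i)=O(\varepsilon)$. So each $p_i$ is close to $\{-4,1,3\}$, and the triple is positive. Then~\eqref{eq:flat} gives $(\sum p_i)^2=O(\varepsilon)$. Three elements of $\{-4,1,3\}$ with sum zero are distinct, which proves (ii) for small $\varepsilon$.
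\end{proof}

\end{document}
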